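# STATIONARY GAUSSIAN PARTICLE SYSTEMS ASSOCIATED TO ARBITRARY POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $\sum_i\delta_{U_i}$ be any point process on $\mathbb R^k$, and attach to its points independent copies $\xi_i$ of an $\mathbb R^k$-valued Gaussian process $\{\xi(t),t\in\mathbb R^d\}$. We determine all cases in which the law of the family $\{U_i+\xi_i(\cdot)\}$ is invariant under time shifts, assuming only local finiteness. The covariance of $\xi$ singles out a subspace $H\subset\mathbb R^k$. Unless $H$ is trivial, the points must form a Cox process whose directing measure is exponential along $H$. In particular, for a nonstationary driving process, the Poisson process in the construction of Kabluchko, Schlather and de Haan is the only possible choice, up to a random factor in its intensity. We also decide when two Gaussian systems have the same law, and we classify the stationary systems driven by an arbitrary process with $\xi(0)=0$.

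**1. Introduction.** A *particle system* in $\mathbb R^k$ is a random family of functions
$$V_i(t)=U_i+\xi_i(t),\qquad t\in\mathbb R^d,$$
where $\Pi=\sum_i\delta_{U_i}$ is a point process on $\mathbb R^k$ and the $\xi_i$ are independent copies of a process $\xi$, independent of $\Pi$. The system is called *stationary* if the law of
$$\mathcal V_{t_1,\dots,t_n}=\sum_i\delta_{(V_i(t_1),\dots,V_i(t_n))}$$
never changes when the same $h\in\mathbb R^d$ is added to $t_1,\dots,t_n$. We assume throughout that $\Pi$ is nonempty with positive probability and that $\Pi$ and each $\mathcal V_t$ are a.s. locally finite. Multiple points are allowed, and no moment or growth conditions are imposed.

Our starting point is the main theorem of Kabluchko, Schlather and de Haan [7], which extends a result of Brown and Resnick [1] on Brownian motion.

THEOREM 1 ([7]). *Let $\Pi$ be Poisson on $\mathbb R$ with intensity $e^{-y}dy$, and let $\xi=W-\sigma^2/2$, where $W$ is a centered Gaussian process with stationary increments and variance $\sigma^2$. Then the system is stationary, and hence so is the max-stable process $\eta=\bigvee_iV_i$. Both laws are determined by the variogram $\gamma(t)=\mathbb E(W(t)-W(0))^2$.*

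One would like to know all pairs $(\Pi,\xi)$ with this kind of invariance. Kabluchko [6] found them for $k=1$, Gaussian $\xi$ and Poisson $\Pi$ whose intensity integrates $e^{-\varepsilon x^2}$ for all $\varepsilon>0$. The cases of $k\ge2$ and of non-Poisson $\Pi$ were left open there. Molchanov and Stucki [11] solved the Poisson problem in $\mathbb R^k$ for several families of intensities: exponential measures (also on subspaces), mixtures of exponentials, and exponential polynomials. As they explain, the method of [6] rests on Deny's theorem [3] about the equation $m*\nu=m$. For $k\ge2$ one meets instead the equation $m*\nu=m*\nu'$, for which no such theorem is available. Non-Poisson configurations have been studied for special motions, notably Markov processes [2, 10] and constant velocities [8]; see also [13].

We solve the Gaussian problem for every $k$ and every $\Pi$. Write $\xi=\mu+W$ with $\mu(t)=\mathbb E\xi(t)$, let $\Sigma(t)$ be the covariance matrix of $W(t)$, and put
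$$\psi_t(z)=\langle z,\mu(t)\rangle+\tfrac12\langle z,\Sigma(t)z\rangle,\qquad R(t,h)=\mathbb E\big[(W(t+h)-W(h))\,W(h)^\top\big].$$
Let $H\subset\mathbb R^k$ be the linear span of the rows of all the matrices $R(t,h)-R(t,0)$, and let $Q$ be the orthogonal projection onto $H^\perp$. Thus $z\in H^\perp$ exactly when $R(t,h)z$ does not depend on $h$, for every $t$.

Denote by $\tau_vm$ the image of a measure $m$ under $x\mapsto x+v$. Given a closed subgroup $L\subset\mathbb R^k$ and $\lambda\in\mathbb R^k$, call a locally finite measure $m$ *$(L,\lambda)$-exponential* if
$$\tau_vm=e^{\langle\lambda,v\rangle}m\qquad\text{for all }v\in L.$$
For a linear subspace $L$, this says that $e^{\langle\lambda,x\rangle}m(dx)$ is the product of Lebesgue measure on $L$ and some measure on $L^\perp$. An *$(L,\lambda)$-Cox process* is a Poisson process with a random intensity, the directing measure, which is a.s. $(L,\lambda)$-exponential.

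THEOREM 2. *Let $\Pi$ be a point process on $\mathbb R^k$ and let $\xi$ be Gaussian. The system is stationary if and only if there is $\lambda\in H$ such that:*

1. *$W$ has stationary increments, that is, the law of the process $W(\cdot+h)-W(h)$ does not depend on $h$;*
2. *for every $t$, the vector $\mu(t+h)-\mu(h)+R(t,h)\lambda$ does not depend on $h$;*
3. *either $H=\{0\}$, or $\Pi$ is an $(H,\lambda)$-Cox process;*
4. *$\tau_{g(t)}\Pi\overset d=\Pi$ for every $t$, where*
$$g(t)=Q\big[\mu(t)-\mu(0)+(\Sigma(t)-\Sigma(0))\lambda\big]+\big(\psi_t(\lambda)-\psi_0(\lambda)\big)\frac{\lambda}{\|\lambda\|^2}\tag{1}$$
*and the last term is omitted if $\lambda=0$.*

*In this case, $\lambda$ is unique and $g$ is additive: $g(s+t)=g(s)+g(t)$.*

All of $H$, $\lambda$ and $g$ are computed from the mean and covariance of $\xi$. On the line, the theorem reduces to a short list.

COROLLARY 3. *Let $k=1$ and let $\xi$ be Gaussian with variance $\sigma^2$. The system is stationary if and only if one of the following holds, with a constant $c$, an additive function $a$ and a random variable $Z\ge0$:*

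1. *$W$ is stationary, $\mu=a+c$, and $\tau_{a(t)}\Pi\overset d=\Pi$ for all $t$;*
2. *$W$ is nonstationary with stationary increments, $\mu=a+c$, and $\Pi$ is a Cox process directed by $Z\,dy$;*
3. *$W$ is nonstationary with stationary increments, $\mu=c-\lambda\sigma^2/2$ for some $\lambda\ne0$, and $\Pi$ is a Cox process directed by $Ze^{-\lambda y}dy$.*

So Theorem 1 has an exact converse. If $W$ is not stationary, then the system driven by $W-\sigma^2/2$ is stationary only when $\Pi$ is Poisson with a random intensity $Ze^{-y}dy$.

For Poisson systems in $\mathbb R^k$, the answer can be put in the form of the Laplace transform criterion in Proposition 6 of [7].

COROLLARY 4. *Let $\Pi$ be Poisson with intensity $m$ and let $\xi$ be Gaussian. The system is stationary if and only if there are a linear subspace $L$ and $\lambda\in\mathbb R^k$ such that $m$ is $(L,\lambda)$-exponential and*
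$$\mathbb E\exp\sum_{j=1}^n\langle u_j,\xi(t_j+h)\rangle\ \text{ does not depend on $h$ whenever }\sum_{j=1}^nu_j\in\lambda+L^\perp.\tag{2}$$

The sufficiency of (2) is essentially in [11]. What is new is that no other Poisson system is stationary.

Our proof does not solve any convolution equation of Deny's type. It builds on an idea of Kallenberg [8], who showed that particles with constant velocities form a Cox process of a special kind if, at two different times, the velocities are i.i.d. and independent of the positions. In a Gaussian system, positions and increments are in general dependent at every time. We restore independence by regressing the initial displacement on the increments. The regression leaves a Gaussian noise, which we remove by a cancellation lemma valid for all point processes.

Section 2 contains two lemmas on random displacements, and Section 3 the version of Kallenberg's theorem that we need. In Section 4 we decide when two Gaussian systems have the same law, which extends the last assertion of Theorem 1. Theorem 2 and its corollaries are deduced in Section 5. In Section 6 we drop the Gaussian assumption for motions with $\xi(0)=0$.

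**2. Random displacements of point processes.** We write $m(f)=\int f\,dm$, and $C_c^+$ denotes the nonnegative continuous functions with compact support. The following facts are standard; see [9]. The law of $\Pi$ is determined by
$$G_\Pi(f)=\mathbb E\prod_i(1-f(U_i)),\qquad0\le f\le1,$$
and it suffices to take $f\in C_c^+$. The process $\Pi$ is a Cox process directed by $M$ if and only if $G_\Pi(f)=\mathbb Ee^{-M(f)}$ for all such $f$. The laws of $\Pi$ and $M$ then determine each other. Independent marking and measurable maps preserve the Cox property and act in the same way on the directing measure.

For a probability measure $\nu$, let $\Pi\star\nu=\sum_i\delta_{U_i+Y_i}$, where the $Y_i$ are i.i.d. with law $\nu$ and independent of $\Pi$. The symbol $*$ is reserved for convolution. We have
$$G_{\Pi\star\nu}(f)=G_\Pi(T_\nu f),\qquad T_\nu f(x)=\int f(x+y)\,\nu(dy).$$
By the Borel–Cantelli lemmas, $\Pi\star\nu$ is a.s. locally finite if and only if $\Pi*\nu$ is. If this holds and $\Pi$ is directed by $M$, then $\Pi\star\nu$ is directed by the locally finite measure $M*\nu$.

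Note that $m(E)\nu'(F)\le(m*\nu')(E+F)$ for compact sets $E,F$. Hence local finiteness of $\Pi\star(\nu*\nu')$ implies that of $\Pi\star\nu$.

The first lemma is classical. We include the argument of [10]; see also Section 3.1 of [2].

LEMMA 5. *If $\Pi\star\nu\overset d=\Pi$ and $\nu$ is not a point mass, then $\Pi$ is a Cox process.*

PROOF. Let $M_n=\Pi*\nu^{*n}$. Take $f\in C_c^+$ with $f\le1$ and put $f_n=T_{\nu^{*n}}f$. The concentration function of a sum of $n$ nondegenerate i.i.d. real variables tends to zero ([12], Chapter 2). Applied to a suitable coordinate, this gives $\sup f_n\to0$. So, for $\varepsilon\in(0,1)$ and large $n$, we have $1-f_n\le e^{-f_n}\le1-(1-\varepsilon)f_n$. Since $\Pi\star\nu^{*n}\overset d=\Pi$, it follows that
$$G_\Pi(f)\le\mathbb Ee^{-M_n(f)}\le G_\Pi((1-\varepsilon)f).$$
The function $s\mapsto G_\Pi(sf)$ is continuous on $[0,1]$, so $\mathbb Ee^{-M_n(f)}\to G_\Pi(f)$. Replacing $f$ by $sf$ and letting $s\downarrow0$ shows that the sequence $M_n(f)$ is tight. Therefore a subsequence of $M_n$ converges in law, in the vague topology, to a random measure $M$. It satisfies $\mathbb Ee^{-M(f)}=G_\Pi(f)$. □

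LEMMA 6. *Let $\nu$ be a Gaussian measure on $\mathbb R^k$, possibly degenerate and not centered.*

1. *If $m*\nu=m'*\nu$ and this measure is locally finite, then $m=m'$.*
2. *If $\Pi\star\nu\overset d=\Pi'\star\nu$ and this process is a.s. locally finite, then $\Pi\overset d=\Pi'$.*

PROOF. For part 1, a translation and a linear change of variables make $\nu$ standard Gaussian on $\mathbb R^p\times\{0\}$. The case $p=0$ is trivial. For a bounded Borel set $E\subset\mathbb R^{k-p}$, the measure $(m*\nu)(\cdot\times E)$ has density
$$(2\pi)^{-p/2}e^{-\|x\|^2/2}\int e^{\langle x,y\rangle}e^{-\|y\|^2/2}\,m(dy\times E).$$
The integral is finite for almost every $x$. Being convex in $x$, it is then finite and continuous everywhere. Hence the finite measures $e^{-\|y\|^2/2}m(dy\times E)$ and $e^{-\|y\|^2/2}m'(dy\times E)$ have the same Laplace transform, and they coincide.

For part 2, we use factorial moment measures, weighted so as to make them locally finite. Put $X=\Pi\star\nu$. There is a continuous $q:\mathbb R^k\to(0,1/2]$ with $X(q)<\infty$ a.s. Indeed, let $\phi_n\in C_c^+$ be at most $1$ and equal to $1$ on the ball of radius $n$. Choose $\varepsilon_n\in(0,2^{-n-1}]$ with $\mathbb P[\varepsilon_nX(\phi_n)>2^{-n}]\le2^{-n}$, and take $q=\sum_{n\ge1}\varepsilon_n\phi_n$.

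The function $w=T_\nu q$ is also continuous with values in $(0,1/2]$. A series of independent $[0,1]$-valued variables converges a.s. only if the series of their means converges. Conditioning on $\Pi$, we get $\Pi(w)<\infty$ a.s. The same holds for $\Pi'$.

Define measures on $(\mathbb R^k)^j$ by
$$\alpha_j^{\Pi,w}(E)=\mathbb E\sum_{i_1,\dots,i_j\ \mathrm{distinct}}1_E(U_{i_1},\dots,U_{i_j})\prod_{i\notin\{i_1,\dots,i_j\}}(1-w(U_i)),$$
with $\alpha_0^{\Pi,w}=G_\Pi(w)$. Define $\alpha_j^{X,q}$ in the same way. Independence of the displacements gives
$$\alpha_j^{X,q}=\alpha_j^{\Pi,w}*\nu^{\otimes j}.\tag{3}$$
If each point $x$ of $X$ is retained independently with probability $q(x)$, then $\alpha_j^{X,q}(q^{\otimes j})/j!$ is the probability that exactly $j$ points are retained. So the measure (3) is locally finite. It depends only on the law of $X$, and part 1 yields $\alpha_j^{\Pi,w}=\alpha_j^{\Pi',w}$ for all $j$.

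For $0\le f\le w$, write $1-f=(1-w)+(w-f)$ and expand the product defining $G_\Pi(f)$. This is legitimate because all terms are nonnegative, $w\le1/2$ and $\Pi(w)<\infty$. We obtain
$$G_\Pi(f)=\sum_{j\ge0}\frac1{j!}\,\alpha_j^{\Pi,w}\big((w-f)^{\otimes j}\big)=G_{\Pi'}(f).$$
If $\phi\in C_c^+$, then $1-e^{-s\phi}\le w$ for all small $s>0$. Thus $\mathbb Ee^{-s\Pi(\phi)}=\mathbb Ee^{-s\Pi'(\phi)}$ for small $s$, and for all $s>0$ by analyticity. □

**3. Point processes with two independent markings.** Let $M$ be a random locally finite measure on $\mathbb R^k$ with $\mathbb P[M\ne0]>0$. Denote by $\Gamma(M)$ the set of all $v$ such that $\tau_vM=\chi(v)M$ a.s. for some nonrandom $\chi(v)>0$.

LEMMA 7. *The set $\Gamma(M)$ is a closed subgroup of $\mathbb R^k$, and there is $\lambda\in\mathbb R^k$ such that $M$ is a.s. $(\Gamma(M),\lambda)$-exponential.*

We call any such $\lambda$ an *exponent* of $M$.

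PROOF. The number $\chi(v)$ is unique, $\Gamma(M)$ is a group, and $\chi$ is multiplicative. Let $v_n\in\Gamma(M)$ and $v_n\to v$. Then $\chi(v_n)M=\tau_{v_n}M\to\tau_vM$ vaguely, a.s. Looking at one nonzero realization, we see that $\chi(v_n)$ has a limit in $(0,\infty)$. So $\Gamma(M)$ is closed and $\chi$ is continuous.

A closed subgroup of $\mathbb R^k$ is the sum of a subspace and a discrete subgroup of its orthogonal complement. Therefore $\log\chi$ extends to a linear form $\langle\lambda,\cdot\rangle$. Almost surely, $\tau_vM=e^{\langle\lambda,v\rangle}M$ holds for all $v$ in a countable dense subset of $\Gamma(M)$, and then on all of $\Gamma(M)$ by continuity. □

The next proposition adapts the theorem of Kallenberg [8] to marks which may carry more information than the displacement they cause.

PROPOSITION 8. *Let $\Pi=\sum_i\delta_{U_i}$ and $\Pi'=\sum_i\delta_{U_i'}$ be point processes on $\mathbb R^k$, not a.s. empty. Mark their points independently by i.i.d. vectors $D_i$ and $D_i'$ in $\mathbb R^r$, with laws $P$ and $P'$. Suppose that, for some $k\times r$ matrix $A$,*
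$$\sum_i\delta_{(U_i+AD_i,\,D_i)}\overset d=\sum_i\delta_{(U_i',\,D_i')}.\tag{4}$$
*Let $S$ be the support of the law of $AD_1$.*

1. *If $S$ is a single point, then $P=P'$.*
2. *Otherwise, $\Pi\star\nu\overset d=\Pi$ for some $\nu$ which is not a point mass.*
3. *If $\Pi$ is a Cox process whose directing measure $M$ has exponent $\lambda$, then $S-S\subset\Gamma(M)$ and, for some constant $c>0$,*
$$P'(dy)=c\,e^{\langle\lambda,Ay\rangle}P(dy).\tag{5}$$

PROOF. For part 1, choose a bounded Borel set $E$ with $\mathbb P[\Pi'(E)>0]>0$. On each side of (4), condition on the presence of a point in $E\times\mathbb R^r$ and select one such point uniformly. Its mark has law $P$ on the left and $P'$ on the right.

For part 2, let $\nu_1$ and $\nu_2$ be the laws of $AD_1$ and $-AD_1'$. Applying the maps $(x,y)\mapsto x$ and $(x,y)\mapsto x-Ay$ to (4), we get $\Pi\star\nu_1\overset d=\Pi'$ and $\Pi\overset d=\Pi'\star\nu_2$. So $\nu=\nu_1*\nu_2$ has the required property.

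In part 3, the relation $\Pi'\overset d=\Pi\star\nu_1$ shows that $\Pi'$ is a Cox process directed by $M'=M*\nu_1$. The right-hand side of (4) is therefore directed by $M'\otimes P'$. The left-hand side is directed by
$$\Lambda(dx,dy)=(\tau_{Ay}M)(dx)\,P(dy).$$
Hence $\Lambda\overset d=M'\otimes P'$. In particular, $\Lambda$ is a.s. the product of its own first marginal and $P'$. That marginal is $M'$, so
$$(\tau_{Ay}M)(dx)\,P(dy)=M'(dx)\,P'(dy)\qquad\text{a.s.}\tag{6}$$

Fix a realization $m\ne0$ of $M$ for which $m'=m*\nu_1$ is locally finite and (6) holds. Choose $\phi\in C_c^+$ with $m'(\phi)=1$, and define the continuous function $\rho(v)=(\tau_vm)(\phi)$. Integrating $\phi$ in (6) gives
$$P'(dy)=\rho(Ay)\,P(dy).\tag{7}$$
This determines $\rho$ almost everywhere with respect to $\nu_1$, hence everywhere on $S$. So the restriction of $\rho$ to $S$ does not depend on the realization.

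For any $f\in C_c^+$, (6) and (7) show that the continuous functions $v\mapsto(\tau_vm)(f)$ and $v\mapsto\rho(v)m'(f)$ agree $\nu_1$-a.e., hence on $S$. Thus $\tau_vm=\rho(v)m'$ for $v\in S$, and in particular $\rho>0$ on $S$. Consequently,
$$\tau_{v-v'}M=\frac{\rho(v)}{\rho(v')}\,M\quad\text{a.s.},\qquad v,v'\in S.$$
So $v-v'\in\Gamma(M)$ and $\rho(v)/\rho(v')=e^{\langle\lambda,v-v'\rangle}$. Together with (7), this gives (5). □

**4. Gaussian systems having the same law.** In this section, time runs over an arbitrary set $T$ with a distinguished element $0$. Let $\mathcal V$ and $\mathcal V'$ be the systems generated by $(\Pi,\xi)$ and $(\Pi',\xi')$, where $\xi=\mu+W$ and $\xi'=\mu'+W'$ are Gaussian. Put
$$R(t)=\mathbb E\big[(W(t)-W(0))\,W(0)^\top\big],$$
and define $R'(t)$ in the same way from $W'$. Let $K$ be the span of the rows of the matrices $R(t)-R'(t)$, $t\in T$.

THEOREM 9. *We have $\mathcal V_{t_1,\dots,t_n}\overset d=\mathcal V'_{t_1,\dots,t_n}$ for all $t_1,\dots,t_n\in T$ if and only if there is $\lambda\in\mathbb R^k$ such that:*

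1. *the processes $W-W(0)$ and $W'-W'(0)$ have the same law;*
2. *$\mu(t)-\mu(0)+R(t)\lambda=\mu'(t)-\mu'(0)+R'(t)\lambda$ for all $t$;*
3. *either $K=\{0\}$, or $\Pi$ is a $(K,\lambda)$-Cox process;*
4. *$\mathcal V_0\overset d=\mathcal V_0'$.*

Conditions 2 and 3 involve $\lambda$ only through its orthogonal projection onto $K$.

PROOF. Fix a tuple $t_1,\dots,t_n$. Let $D=(\xi(t_j)-\xi(0))_{j=1}^n\in\mathbb R^{kn}$ have law $P$, mean $b$ and covariance matrix $C$. The matrix $J=\operatorname{Cov}(D,\xi(0))$ is obtained by stacking $R(t_1),\dots,R(t_n)$. Put $B=J^\top C^+$, where $C^+$ is the pseudoinverse. The range of $J$ lies in that of $C$, so $CB^\top=J$. Therefore
$$\xi(0)=BD+N,$$
where $N$ is Gaussian and independent of $D$. Let $\nu$ be the law of $N$. We use primes for the same objects in the second system, and we set $A=B-B'$. Since $\mathcal V_0$ and $\mathcal V_0'$ are locally finite, so are $\Pi\star\nu$ and $\Pi'\star\nu'$.

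Apply the linear bijection $(x_0,\dots,x_n)\mapsto(x_0-B'y,\,y)$, where $y=(x_j-x_0)_{j=1}^n$. It shows that $\mathcal V_{0,t_1,\dots,t_n}\overset d=\mathcal V'_{0,t_1,\dots,t_n}$ if and only if
$$\sum_i\delta_{(U_i+N_i+AD_i,\,D_i)}\overset d=\sum_i\delta_{(U_i'+N_i',\,D_i')}.\tag{8}$$
This is (4) for the point processes $\Pi\star\nu$ and $\Pi'\star\nu'$.

Exponential tilting of $P$ by $e^{\langle\lambda,Ay\rangle}$ preserves the covariance and adds $CA^\top\lambda$ to the mean. Moreover, $CA^\top=J-J'$ whenever $C=C'$. Hence (5) is equivalent to
$$C=C'\qquad\text{and}\qquad b+J\lambda=b'+J'\lambda.\tag{9}$$
Conditions 1 and 2 say exactly that (9) holds for all tuples.

*Necessity.* Assume (8) for all tuples. Condition 4 is clear. Suppose first that $AD$ is a.s. constant for every tuple. Part 1 of Proposition 8 gives $P=P'$. Since $ACA^\top=0$, we also have $J-J'=CA^\top=0$. So $K=\{0\}$, and (9) holds with $\lambda=0$.

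Now suppose that $AD$ is nonconstant for some tuple. Part 2 of Proposition 8 provides a law $\tilde\nu$, not a point mass, with
$$(\Pi\star\tilde\nu)\star\nu\overset d=\Pi\star\nu.$$
By Lemma 6, $\Pi\star\tilde\nu\overset d=\Pi$. By Lemma 5, $\Pi$ is a Cox process. Let $M$ be its directing measure and $\lambda$ an exponent of $M$.

Consider an arbitrary tuple. The process $\Pi\star\nu$ is directed by $M*\nu$. By part 1 of Lemma 6, the relations $\tau_v(M*\nu)=\chi\cdot(M*\nu)$ and $\tau_vM=\chi M$ are equivalent. So $\Gamma(M*\nu)=\Gamma(M)$, and $\lambda$ is an exponent of $M*\nu$. Part 3 of Proposition 8 now gives (5), hence (9), and also $S-S\subset\Gamma(M)$.

Here $S$ is the support of the Gaussian vector $AD$. Thus $S-S$ is the range of $AC=(J-J')^\top$, which is the span of the rows of $J-J'$. As the tuple was arbitrary, $K\subset\Gamma(M)$. This is condition 3.

*Sufficiency.* Assume conditions 1–4 and fix a tuple. Then (9) and (5) hold, and the range of $A=(J-J')^\top C^+$ lies in $K$.

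We claim that the left-hand side of (8) has the law of an independent $P'$-marking of some point process $\Theta$. If $K=\{0\}$, then $A=0$ and $P=P'$, and we take $\Theta=\Pi\star\nu$. Otherwise, $M*\nu$ is $(K,\lambda)$-exponential, where $M$ directs $\Pi$. The left-hand side of (8) is then a Cox process directed by
$$\tau_{Ay}(M*\nu)(dx)\,P(dy)=(M*\nu)(dx)\,e^{\langle\lambda,Ay\rangle}P(dy)=c^{-1}(M*\nu)(dx)\,P'(dy),$$
and we let $\Theta$ be directed by $c^{-1}M*\nu$.

Let $\beta$ be the law of $B'D'$. The map $(x,y)\mapsto x+B'y$ sends the two sides of (8) to $\mathcal V_0$ and $\mathcal V_0'$. Condition 4 therefore reads $\Theta\star\beta\overset d=(\Pi'\star\nu')\star\beta$. Lemma 6 gives $\Theta\overset d=\Pi'\star\nu'$, and (8) follows. □

In the setting of Theorem 1, the left-hand side of condition 2 with $\lambda=1$ equals $-\gamma(t)/2$, and $\mathcal V_0\overset d=\Pi$. So Theorem 9 contains the fact that only the variogram matters.

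**5. Stationary Gaussian systems.** We return to $T=\mathbb R^d$. One more lemma is needed to compare the laws of $\mathcal V_h$ and $\mathcal V_0$.

LEMMA 10. *Let $L$ be a linear subspace and let $m$ be $(L,\lambda)$-exponential. If the Laplace transforms of two Gaussian laws $\nu,\nu'$ agree on $\lambda+L^\perp$, then $m*\nu=m*\nu'$.*

PROOF. Let a bar denote multiplication of a measure by $e^{\langle\lambda,\cdot\rangle}$. Then $\overline{m*\nu}=\bar m*\bar\nu$. Since $\bar m$ is $L$-invariant, this convolution depends on $\bar\nu$ only through its projection onto $L^\perp$. The Laplace transform of that projection at $w\in L^\perp$ equals the Laplace transform of $\nu$ at $\lambda+w$. □

We shall use the Gaussian identity
$$\begin{aligned}&\log\mathbb E\exp\Big(\langle z,\xi(h)\rangle+\sum_j\langle u_j,\xi(t_j+h)-\xi(h)\rangle\Big)\\&\quad=\psi_h(z)+\sum_j\big\langle u_j,\ \mu(t_j+h)-\mu(h)+R(t_j,h)z\big\rangle+\tfrac12\operatorname{Var}\sum_j\langle u_j,W(t_j+h)-W(h)\rangle.\end{aligned}\tag{10}$$

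PROOF OF THEOREM 2. For each $h$, apply Theorem 9 to $(\Pi,\xi(\cdot+h))$ and $(\Pi,\xi)$. The corresponding subspace $K_h$ is spanned by the rows of $R(t,h)-R(t,0)$, $t\in\mathbb R^d$. The sum of the spaces $K_h$ is $H$.

If the system is stationary, Theorem 9 provides a vector $\lambda_h$ for each $h$. If $H=\{0\}$, put $\lambda=0$. Otherwise, $\Pi$ is a Cox process whose directing measure $M$ satisfies $H\subset\Gamma(M)$, and we let $\lambda$ be the projection onto $H$ of an exponent of $M$. In both cases $\lambda$ and $\lambda_h$ have the same projection onto $K_h$. So conditions 1–3 of Theorem 2 hold. Conversely, these conditions imply conditions 1–3 of Theorem 9 for every $h$. We have shown that
$$\text{the system is stationary}\iff\text{conditions 1–3 hold and }\mathcal V_h\overset d=\mathcal V_0\text{ for all }h.\tag{11}$$
Two vectors satisfying condition 2 differ by an element of $H^\perp$, so $\lambda\in H$ is unique.

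Assume conditions 1–3 from now on. We first show, as in [6, 11], that $s(t)=\langle w,\Sigma(t)w\rangle$ is constant for $w\in H^\perp$. The difference
$$s(t+h)-s(h)=\operatorname{Var}\langle w,W(t+h)-W(h)\rangle+2\langle w,R(t,h)w\rangle$$
does not depend on $h$. So $s-s(0)$ is additive. It is bounded below, and hence vanishes. Expanding $\psi_t(\lambda+w)$ and comparing with (1), we obtain
$$\psi_t(z)-\psi_0(z)=\langle z,g(t)\rangle,\qquad z\in\lambda+H^\perp.\tag{12}$$
For such $z$, formula (10) with one time $t_1=t$ and $u_1=z$ shows that $\psi_{t+h}(z)-\psi_h(z)$ does not depend on $h$. Thus $\langle z,g(\cdot)\rangle$ is additive. Since $g$ takes values in the linear span of $\lambda+H^\perp$, it is additive too.

By (12), the Laplace transforms of $\xi(h)$ and $\xi(0)+g(h)$ agree on $\lambda+H^\perp$. If $H=\{0\}$, these two vectors have the same law. Otherwise, Lemma 10 applies to almost every realization of $M$. In both cases, writing $\nu_0$ for the law of $\xi(0)$, we get
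$$\mathcal V_h\overset d=(\tau_{g(h)}\Pi)\star\nu_0,\qquad\mathcal V_0\overset d=\Pi\star\nu_0.$$
By Lemma 6, $\mathcal V_h\overset d=\mathcal V_0$ if and only if $\tau_{g(h)}\Pi\overset d=\Pi$. The theorem now follows from (11). □

PROOF OF COROLLARY 3. We may assume that $W$ has stationary increments. Then
$$2R(t,h)=\sigma^2(t+h)-\sigma^2(h)-\gamma(t).$$
By this formula and the preceding proof, $H=\{0\}$ if and only if $\sigma^2$ is constant, that is, if and only if $W$ is stationary. In that case $\lambda=0$ and $g=\mu-\mu(0)$, which gives case 1.

Let $H=\mathbb R$. Condition 2 says that $\mu+\lambda\sigma^2/2=a+c$ with $a$ additive, and condition 3 says that $\Pi$ is directed by $Ze^{-\lambda y}dy$. If $\lambda=0$, then $g=0$, which gives case 2. If $\lambda\ne0$, then $g=a$, and condition 4 becomes $e^{\lambda a(t)}Z\overset d=Z$. Since $Z$ is finite and $\mathbb P[Z>0]>0$, this holds if and only if $a=0$, which gives case 3. □

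PROOF OF COROLLARY 4. Condition (2) means that (10) does not depend on $h$ for $z\in\lambda+L^\perp$ and arbitrary $u_j$. Compare the terms of degree two, one and zero in the $u_j$. We see that (2) is equivalent to conditions 1 and 2 of Theorem 2, together with
$$H\subset L\qquad\text{and}\qquad\psi_h=\psi_0\ \text{ on }\lambda+L^\perp\text{ for all }h.\tag{13}$$
Suppose that (2) holds and that $m$ is $(L,\lambda)$-exponential. Then conditions 1–3 hold for the projection of $\lambda$ onto $H$, and Lemma 10 gives $\mathcal V_h\overset d=\mathcal V_0$. The system is stationary by (11).

Conversely, let the system be stationary, and let $\lambda_0\in H$ and $g$ be given by Theorem 2. The range of $g$ is a vector space over $\mathbb Q$, so its closure $L_0$ is a linear subspace. By condition 4, $m$ is $L_0$-invariant. Hence $L=H+L_0$ is contained in $\Gamma(m)$. Let $\lambda$ be an exponent of $m$. Then $\lambda-\lambda_0\perp H$ and $\lambda\perp L_0$. So condition 2 holds for $\lambda$, and every $z\in\lambda+L^\perp$ lies in $\lambda_0+H^\perp$ and is orthogonal to all $g(h)$. Now (13) follows from (12). □

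**6. Extensions and remarks.** If $\xi(0)=0$, so that $\Pi$ is the actual configuration at time zero, then no regression is needed and the motion may be arbitrary. For deterministic $\xi$, the system is stationary exactly when $\xi$ is additive and $\tau_{\xi(t)}\Pi\overset d=\Pi$ for all $t$. The remaining cases are covered by the next theorem, which extends the constant-velocity setting of [8].

THEOREM 11. *Let $\xi$ be any nondeterministic $\mathbb R^k$-valued process with $\xi(0)=0$. Let $S_t$ be the support of the law of $\xi(t)$, and let $L$ be the closed subgroup generated by the sets $S_t-S_t$, $t\in\mathbb R^d$. The system is stationary if and only if there is $\lambda\in\mathbb R^k$ such that:*

1. *$\Pi$ is an $(L,\lambda)$-Cox process, directed by $M$, say;*
2. *for every $h$, the number $\kappa(h)=\mathbb Ee^{\langle\lambda,\xi(h)\rangle}$ is finite, and the law of $\xi(\cdot+h)-\xi(h)$ under $\kappa(h)^{-1}e^{\langle\lambda,\xi(h)\rangle}d\mathbb P$ equals the law of $\xi$ under $\mathbb P$;*
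3. *$\kappa(h)e^{-\langle\lambda,v\rangle}\tau_vM\overset d=M$ for all $h$ and all $v\in S_h$.*

PROOF. Fix $h$ and a tuple $t_1,\dots,t_n$. Adding a time if necessary, we may assume that $t_1=-h$. Let
$$D=(\xi(t_j+h)-\xi(h))_{j=1}^n,\qquad D'=(\xi(t_j))_{j=1}^n,\qquad Ay=-y_1.$$
Then $AD=\xi(h)$. So stationarity is equivalent to (4) with $\Pi'=\Pi$, for all $h$ and all such tuples.

If conditions 1 and 2 hold, the measure $M_h=e^{-\langle\lambda,v\rangle}\tau_vM$ does not depend on the choice of $v\in S_h$. The left-hand side of (4) is then directed by
$$M_h(dx)\,e^{\langle\lambda,Ay\rangle}P(dy)=\kappa(h)M_h(dx)\,P'(dy),$$
and the right-hand side by $M\otimes P'$. Thus, given conditions 1 and 2, stationarity is equivalent to condition 3.

It remains to derive conditions 1 and 2 from stationarity. Some $S_h$ has more than one point, so $\Pi$ is a Cox process by part 2 of Proposition 8 and Lemma 5. Let $\lambda$ be an exponent of its directing measure $M$. Part 3 of Proposition 8, applied to every $h$ and every tuple, gives $L\subset\Gamma(M)$ and (5). These are conditions 1 and 2. □

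Condition 2 is the tilt-shift formula known from max-stable processes [4, 5]. Suppose that $k=1$ and that some $\xi(t)$ is not concentrated on an arithmetic progression. Then $L=\mathbb R$, $M=Ze^{-\lambda y}dy$, and condition 3 says that $\kappa\equiv1$. So either $\lambda=0$ and $\xi$ has stationary increments, or $\lambda\ne0$ and $\lambda\xi$ is Brown–Resnick stationary in the sense of [7].

REMARK 12. If $\xi$ is neither Gaussian nor zero at the origin, stationarity no longer forces an exponential intensity. Let $\xi(t)=Y+B(t)$, where $B$ is a two-sided Brownian motion and $Y$ is independent of $B$ and uniform on $[0,1]$. Let $\Pi$ be Poisson with intensity $(2+\cos2\pi y)\,dy$. The points $U_i+Y_i$ form a homogeneous Poisson process, so the system is stationary.

REMARK 13. Two examples with $k=2$ and $d=1$ illustrate the roles of $H$ and $g$.

First, let $\xi(t)=(X(t),X(0))$, where $X$ is a centered stationary Gaussian process with nonconstant covariance. Both coordinates are stationary and the second does not move. Nevertheless $H=\{0\}\times\mathbb R$, while $\lambda=0$ and $g=0$. The system is stationary exactly when $\Pi$ is a Cox process whose directing measure is invariant under vertical shifts.

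Second, let $\xi(t)=(B(t)-|t|/2+bt,\ t)$ with $b\in\mathbb R$. Then $H=\mathbb R\times\{0\}$, $\lambda=(1,0)$ and $g(t)=(bt,t)$. The system is stationary exactly when $\Pi$ is directed by $e^{-x_1+bx_2}\,dx_1\,\zeta(dx_2)$ for some stationary random measure $\zeta$ on $\mathbb R$.

REMARK 14. The necessity proof in Theorem 9 needs only tuples with $n\le2$. Hence a Gaussian system is stationary as soon as the laws of $\mathcal V_{t_1,t_2,t_3}$ are shift invariant.

For $k\ge2$, two times do not suffice. Let $\xi=W=(X,Y)$ consist of jointly Gaussian standard variables $X(t),Y(t)$, $t\in\mathbb R$, which are uncorrelated except that
$$\mathbb EX(0)Y(1)=-\mathbb EX(1)Y(0)=1/2.$$
Then $W(t)-W(s)$ has covariance $2I$ for all $s\ne t$. For a homogeneous Poisson process $\Pi$, the laws of $\mathcal V_{s,t}$ are therefore shift invariant. But the covariance of $X(h)-X(h+2)$ and $Y(h+1)-Y(h+2)$ depends on $h$, so the system is not stationary. In particular, condition 1 of Theorem 2 cannot be weakened to the wide-sense stationarity of increments used in the arXiv version of [11].

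REMARK 15. For $k=1$, stationarity of the system implies that of $\eta=\bigvee_iV_i$, whenever the maximum is finite. For Poisson $\Pi$, the converse holds by the argument of Proposition 5 in [7]. We do not know whether stationarity of $\eta$ alone implies that of a Gaussian system when $\Pi$ is arbitrary.

## REFERENCES

[1] BROWN, B. M. and RESNICK, S. I. (1977). Extreme values of independent stochastic processes. *J. Appl. Probab.* **14** 732–739.

[2] CHEN, X., GARBAN, C. and SHEKHAR, A. (2020). A new proof of Liggett's theorem for non-interacting Brownian motions. arXiv:2012.03914.

[3] DENY, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *Séminaire Brelot–Choquet–Deny. Théorie du potentiel* **4** 1–11.

[4] DIEKER, A. B. and MIKOSCH, T. (2015). Exact simulation of Brown–Resnick random fields at a finite number of locations. *Extremes* **18** 301–314.

[5] HASHORVA, E. (2018). Representations of max-stable processes via exponential tilting. *Stochastic Process. Appl.* **128** 2952–2978.

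[6] KABLUCHKO, Z. (2010). Stationary systems of Gaussian processes. *Ann. Appl. Probab.* **20** 2295–2317.

[7] KABLUCHKO, Z., SCHLATHER, M. and DE HAAN, L. (2009). Stationary max-stable fields associated to negative definite functions. *Ann. Probab.* **37** 2042–2065.

[8] KALLENBERG, O. (1978). On the independence of velocities in a system of noninteracting particles. *Ann. Probab.* **6** 885–890.

[9] KALLENBERG, O. (2017). *Random Measures, Theory and Applications.* Springer, Cham.

[10] LIGGETT, T. M. (1978). Random invariant measures for Markov chains, and independent particle systems. *Z. Wahrsch. Verw. Gebiete* **45** 297–313.

[11] MOLCHANOV, I. and STUCKI, K. (2013). Stationarity of multivariate particle systems. *Stochastic Process. Appl.* **123** 2272–2285. arXiv:1201.4765.

[12] PETROV, V. V. (1995). *Limit Theorems of Probability Theory.* Oxford Univ. Press, Oxford.

[13] THEDÉEN, T. (1967). Convergence and invariance questions for point systems in $R_1$ under random motion. *Ark. Mat.* **7** 211–239.
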